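\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Voltages and the Kalmanson condition]{Circular planar electrical networks, Voltages, and the Kalmanson condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of Forcey's theorem that the effective resistances between the terminals of a connected circular planar electrical network form a Kalmanson metric, and so determine a unique weighted circular split system. Each Kalmanson inequality compares the voltages at two terminals. If it failed, a path of high voltage would have to meet a path of low voltage. The argument uses no circular minors, Grassmannians, dual networks, or counting of spanning forests.
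\end{abstract}

\maketitle

\section{Introduction}

Picture a connected circuit of resistors printed on a round board, with $n$ terminals on the rim. Feed one ampere in at terminal $i$ and draw it out at terminal $j$. Now carry the probe of a voltmeter along the rim from $j$ back to $i$, touching each terminal on the way. One expects that the readings never fall. We will see that this is easy to prove, and that it is all one needs for the main theorem of Forcey in \cite{forcey}.

That theorem concerns the matrix $W$ of effective resistances between terminals. It says that $W$ satisfies the four-point inequalities of Kalmanson \cite{kalmanson}. Consequently $W$ is the metric of a unique weighted circular split system, which makes the reconstruction methods of phylogenetics available for circuits.

The proof in \cite{forcey} passes to a Kron reduction on four terminals and divides into cases according to its graph. The planar cases rest on a theorem of Forcey and Scalzo about 1-nested networks \cite{fs}. The remaining case combines the non-negativity of circular minors \cite{cim} with the computation of two rational functions in six variables. In \cite{gk} Gorbounov and Kazakov give a second proof; see also \cite{gk2}. They recognize the Kalmanson differences as Pl\"ucker coordinates, whose sign comes from Lam's embedding of networks in the totally non-negative Grassmannian \cite{lam}, in the form given in \cite{bggk}.

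Two shorter routes can be read off from known formulas. First, Kenyon and Wilson \cite{kw} express the response matrix of the planar dual network by second differences of $W$, so those differences inherit the signs of a response matrix. Second, Kirchhoff's formula writes $W_{ij}$ as the total weight of the spanning two-tree forests that separate $i$ from $j$, divided by the total weight of the spanning trees. In a disk, each such forest cuts the terminals into two arcs. Devadoss and Forcey \cite{df} describe the split system from both of these viewpoints. The forest route is the simplest earlier one that we know. In each route, however, the work lies in the quoted formula: one needs the duality theory of planar networks, and the other needs the matrix-tree theorem or an equivalent enumeration.

The proof below needs no such formula. Like the forest route, it uses the fact that paths joining alternating points of the rim must meet. Beyond this it uses only the symmetry of the Laplacian and the conservation of current.

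The ingredients are classical. That the vertices of high voltage are connected to the source is a form of the discrete maximum principle, for which see \cite{ds}. Combining that principle with planarity is familiar from squared rectangles \cite{bsst} and from proofs of Tutte's spring theorem \cite{tutte}. Crossing paths are also the usual reason that shortest-path distances around a face are Kalmanson. The passage from Kalmanson metrics to circular splits is due to Christopher, Farach and Trick \cite{cft} and to Chepoi and Fichet \cite{cf}, and the uniqueness of the splits to Bandelt and Dress \cite{bd}. Our contribution is to observe that the maximum principle proves Forcey's theorem directly.

\section{Outline and Results}

Section~\ref{prelim} fixes notation and derives the few standard facts that we use. In Section~\ref{mainsec} we prove Theorem~\ref{main}, which is Theorem~4.2 of \cite{forcey} with the split weights made explicit. Step~1 of the proof gives the Kalmanson condition, and replaces the entire proof in \cite{forcey}. Steps~2 and~3 give the existence and uniqueness of the split system. These two facts are quoted in \cite{forcey}, and we reprove them to keep the paper self-contained. Section~\ref{future} notes what remains true without planarity.

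\section{Preliminaries}\label{prelim}

An \emph{electrical network} $N$ is a finite graph with a positive conductance on each edge and a set $[n]=\{1,\dots,n\}$ of distinguished vertices, the \emph{terminals}. We assume that $N$ is connected and $n\ge2$. Let $c_{xy}=c_{yx}$ be the total conductance of the edges joining distinct vertices $x$ and $y$, which is zero if there are none. The network is \emph{circular planar} if it can be drawn in a closed disk without crossings, with the terminals on the boundary circle. Given any such drawing, we number the terminals in order around the circle and read their labels modulo $n$.

\subsection{Matrix formulas}
The facts in this subsection are standard; see \cite{kr,db}. With the sign convention of \cite{forcey}, the Laplacian $L$ acts on a function $v$ on the vertices by
\[
(-Lv)(x)=\sum_{y\ne x} c_{xy}\bigl(v(x)-v(y)\bigr).
\]
This is the net current that $x$ sends into the network when the voltages are $v$. The matrix $L$ is symmetric, and $-v^TLv=\sum_{\{x,y\}}c_{xy}(v(x)-v(y))^2$ is positive unless $v$ is constant. So $-L$ is invertible on the vectors with sum zero. Its inverse there, extended by zero on the constants, is the symmetric pseudoinverse $G=(-L)^\dagger$.

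Let $e_x$ denote the indicator vector of $x$. The \emph{voltage of the unit current from $i$ to $j$} is $v=G(e_i-e_j)$. Up to an additive constant, it is the only solution of the current law
\begin{equation}\label{law}
-Lv=e_i-e_j.
\end{equation}
The \emph{resistance matrix} $W=W(N)$ has entries
\begin{equation}\label{res}
W_{ij}=v(i)-v(j)=G_{ii}+G_{jj}-2G_{ij}\qquad (i,j\in[n]).
\end{equation}
It is symmetric, zero on the diagonal, and positive elsewhere. For the same $v$ and any terminals $k,l$, substituting \eqref{res} gives
\begin{equation}\label{four}
W_{ik}+W_{jl}-W_{il}-W_{jk}=2(G_{il}-G_{jl}-G_{ik}+G_{jk})=2\bigl(v(l)-v(k)\bigr).
\end{equation}

We need the response matrix only to state the theorem in its original form. List the terminals first and write $L=\left[\begin{smallmatrix}A&B\\B^T&C\end{smallmatrix}\right]$. By the positivity above, $C$ is invertible. The \emph{response matrix} is $M=M(N)=A-BC^{-1}B^T$, and networks with the same response matrix are \emph{equivalent}. If $b$ is supported on the terminals, block elimination shows that the solutions of $-Mu=b$ are the restrictions to $[n]$ of the solutions of $-Lv=b$. Hence the kernel of the symmetric matrix $M$ consists of the constants, and \eqref{res} also holds with $(-M)^\dagger$ in place of $G$. It follows that $(-M)^\dagger=-\frac12PWP$, where $P$ is the orthogonal projection onto the vectors with sum zero. Thus $M$ and $W$ determine each other.

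\subsection{Crossing paths}
A \emph{circular quadruple} is a list $(i,j,k,l)$ of terminals met in that order on one trip around the circle. They are distinct, except that we allow $j=k$, or $l=i$, or both.

\begin{lemma}\label{cross}
If $(i,j,k,l)$ is a circular quadruple in a circular planar network, then every path from $i$ to $k$ shares a vertex with every path from $j$ to $l$.
\end{lemma}

\begin{proof}
If $j=k$ or $l=i$, the paths share an endpoint. Otherwise draw, outside the disk, the cycle $ijkl$ and a new vertex joined to all four of its vertices. Two disjoint paths would complete this to a plane drawing of $K_5$.
\end{proof}

\subsection{Splits and metrics}
The matrix $W$ obeys the \emph{Kalmanson condition} for our circular order if, for every circular quadruple of distinct terminals,
\begin{equation}\label{kal}
W_{ik}+W_{jl}\ge W_{il}+W_{jk}\qquad\text{and}\qquad W_{ik}+W_{jl}\ge W_{ij}+W_{kl}.
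\end{equation}
The second inequality is the first one for the rotated quadruple $(j,k,l,i)$, so only the first needs proof.

A \emph{split} is an unordered partition of $[n]$ into two nonempty parts. A \emph{weighted split system} is a set of splits with positive weights. Its \emph{split metric} assigns to two terminals the total weight of the splits that separate them. The system is \emph{circular} if, for some circular order of $[n]$, both parts of each of its splits are arcs.

In our own circular order, call the space between terminals $p$ and $p+1$ \emph{gap $p$}. Cutting the circle at two different gaps $p,q$ gives the split
\[
S_{pq}=S_{qp}=\{p+1,\dots,q\}\,|\,\{q+1,\dots,p\}.
\]
Each split into two arcs comes from exactly one unordered pair of gaps.

\section{Split systems from voltages.}\label{mainsec}

We first try the voltmeter on a small network.

\begin{example}
The running example of \cite{forcey} has terminals $1,\dots,5$ and interior vertices $6,7$. The edges $16$, $23$, $45$, $47$ have conductance $1$, the edges $56$, $67$ have conductance $2$, and the edge $37$ has conductance $3$. Send a unit current from $1$ to $2$, and ground terminal $2$. The voltages at the terminals $2,3,4,5,1$ are
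\[
0,\quad 1,\quad 3/2,\quad 5/3,\quad 11/4.
\]
They rise by $1$, $1/2$, $1/6$ and $13/12$. In the split system of this network, these four numbers are the weights of the splits that cut off $\{2\}$, $\{2,3\}$, $\{2,3,4\}$ and $\{2,3,4,5\}$.
\end{example}

\begin{theorem}[Forcey]\label{main}
Let $M$ be the response matrix of a connected circular planar network $N$. Then the corresponding resistance matrix $W$ is a metric obeying the Kalmanson condition. It is the split metric of exactly one weighted circular split system $R_w(N)$, and this system depends only on the equivalence class of $N$. It consists of the splits $S_{pq}$ with weights
\begin{equation}\label{weights}
w_{pq}=\tfrac12\bigl(W_{pq}+W_{p+1,q+1}-W_{p,q+1}-W_{p+1,q}\bigr),
\end{equation}
where splits of weight zero are omitted.
\end{theorem}

\begin{proof}
\textbf{Step 1. The Kalmanson condition.}
Let $(i,j,k,l)$ be a circular quadruple, and let $v$ be the voltage of the unit current from $i$ to $j$. By \eqref{four}, the inequality
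\begin{equation}\label{goal}
W_{ik}+W_{jl}\ge W_{il}+W_{jk}
\end{equation}
says that $v(l)\ge v(k)$. Suppose instead that $v(k)>v(l)$. Let $X$ be the set of vertices that can be reached from $k$ by a path on which $v\ge v(k)$. Since $k\in X$, $l\notin X$ and $N$ is connected, some edge leaves $X$. Every edge from $x\in X$ to $y\notin X$ has $v(x)\ge v(k)>v(y)$, so it carries current out of $X$. Summing \eqref{law} over $X$, where the currents inside $X$ cancel, gives
\[
\sum_{x\in X}(e_i-e_j)(x)=\sum_{x\in X,\ y\notin X}c_{xy}\bigl(v(x)-v(y)\bigr)>0.
\]
Hence $i\in X$: there is a path from $k$ to $i$ on which $v\ge v(k)$. The same argument applied to $-v$, whose source is $j$, gives a path from $l$ to $j$ on which $v\le v(l)$. As $v(k)>v(l)$, these paths are disjoint, contrary to Lemma~\ref{cross}. This proves \eqref{goal}, and so \eqref{kal}. The case $j=k$ is the triangle inequality, so $W$ is a metric.

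\medskip
\textbf{Step 2. Existence of the split system.}
For different gaps $p,q$ we have $w_{pq}=w_{qp}$, and $w_{pq}\ge0$ by \eqref{goal} for the circular quadruple $(p,p+1,q,q+1)$. Let $1\le a<b\le n$. The split $S_{pq}$ separates $a$ from $b$ exactly when one of its gaps lies on each of the two arcs between $a$ and $b$. The total weight of these splits telescopes twice:
\[
\sum_{p=a}^{b-1}\ \sum_{q=b}^{a+n-1}w_{pq}
=\frac12\sum_{p=a}^{b-1}\Bigl((W_{pb}-W_{pa})-(W_{p+1,b}-W_{p+1,a})\Bigr)=W_{ab}.
\]
So the system \eqref{weights} has split metric $W$. It depends only on $W$, and hence only on $M$.

\medskip
\textbf{Step 3. Uniqueness.}
Let $s$ be a weighted split system with split metric $W$, circular for some order that need not be ours. Write $s(ab|cd)$ for the total weight of its splits that have $a,b$ in one part and $c,d$ in the other. For all terminals $i,j,k,l$,
\begin{equation}\label{quartet}
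W_{ik}+W_{jl}-W_{il}-W_{jk}=2\,s(il|jk)-2\,s(ik|jl).
\end{equation}
Indeed, let a split have weight $w$, and let $\chi$ be the indicator of one of its parts. The split contributes $w(\chi_a-\chi_b)^2$ to $W_{ab}$, and so it contributes $2w(\chi_i-\chi_j)(\chi_l-\chi_k)$ to each side of \eqref{quartet}.

Take distinct $i,j,k,l$ in our circular order. By \eqref{kal} and \eqref{quartet}, $s(ik|jl)$ is the least of the three non-negative numbers $s(ik|jl)$, $s(il|jk)$, $s(ij|kl)$. One of the three is zero, namely the one whose pairs alternate in the circular order of $s$. Therefore $s(ik|jl)=0$. So the parts of a split of $s$ never alternate around our circle, which means that every split of $s$ is some $S_{pq}$. Among splits of this form, only $S_{pq}$ separates both $p$ from $p+1$ and $q$ from $q+1$. Thus \eqref{quartet} for $(p,p+1,q,q+1)$ shows that its weight in $s$, taken as zero if it is absent, is $w_{pq}$.
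\end{proof}

\begin{remark}
By \eqref{four}, each weight is a single voltmeter reading. Drive a unit current from $p$ to $p+1$; then $w_{pq}$ is the rise in voltage from $q$ to $q+1$. Also, $R_w(N)$ determines $W$ and therefore $M$, so inequivalent networks have different weighted split systems.
\end{remark}

\section{Non-planar networks and future directions}\label{future}

Planarity entered only through Lemma~\ref{cross}, at the end of Step~1. For any connected network, that step shows that if $W_{ik}+W_{jl}<W_{il}+W_{jk}$, then there are disjoint paths from $i$ to $k$ and from $j$ to $l$. It also locates them, in the sets $\{v\ge v(k)\}$ and $\{v\le v(l)\}$.

The existence of such paths does not force the inequality to fail. Forcey \cite{forcey} gives a network with Kalmanson resistance that is not circular planar, and Gorbounov and Kazakov \cite{gk} raise the problem of describing the Kalmanson resistance metrics without assuming planarity. By \eqref{four}, this leads back to the experiment we began with. For which non-planar networks do the readings along the rim still never fall?

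\end{document}
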